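\documentclass[]{amsart}
\usepackage{amsthm,amssymb,amsfonts,mathtools,enumitem}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=1.4in]{geometry}

\newtheorem{ut}{Theorem}
\newtheorem{ul}[ut]{Lemma}
\newtheorem{up}[ut]{Proposition}
\newtheorem{uc}[ut]{Corollary}
\theoremstyle{definition}
\newtheorem{uq}{Question}

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\intr}{int}

\begin{document}

\title{Meager composants of homogeneous continua}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a homogeneous continuum has proper dense meager composants if and only if each of its ample subcontinua has non-empty interior. Such a continuum therefore contains an indecomposable continuum with interior. It need not be indecomposable itself: we construct an aposyndetic homogeneous curve which has $2^{\aleph_0}$ dense meager composants, and in which any two subcontinua with interior intersect. A second homogeneous curve contains an indecomposable continuum with interior but has only one meager composant. These results settle three questions of Lipham. They also show that an aposyndetic homogeneous curve need not be mutually aposyndetic.
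\end{abstract}

\maketitle

\section{Introduction}

By a \textbf{continuum} we mean a non-empty compact connected metric space. Call two points of a continuum $X$ equivalent if some nowhere dense subcontinuum of $X$ contains both. The equivalence classes are the \textbf{meager composants} of $X$, and $M_x$ denotes the class of $x$. The notion goes back to Bellamy \cite{bel}, and its basic theory is due to Mouron and Ordo\~{n}ez \cite{mou}.

Lipham \cite[Theorem 9]{tree} proved that a hereditarily unicoherent continuum has a non-closed meager composant exactly when it contains an indecomposable continuum with interior. He then turned to homogeneous continua and divided them into three classes \cite[Theorem 17]{tree}: those with a single meager composant, circles of indecomposable continua, and those whose meager composants are proper and dense. The third class contains all indecomposable homogeneous continua, and no other member was known. He asked the following about a homogeneous continuum $X$.

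\begin{uq}[{\cite[Question 3]{tree}}]\label{q1}
Do proper dense meager composants force $X$ to contain an indecomposable continuum? Do they force $X$ to be indecomposable?
\end{uq}

\begin{uq}[{\cite[Question 2]{tree}}]\label{q2}
Does an indecomposable subcontinuum with interior prevent the meager composants of $X$ from being closed?
\end{uq}

\begin{uq}[{\cite[Question 2]{sing}}]\label{q3}
Can $X$ be decomposable and have singular dense meager composants?
\end{uq}

We answer all of these by characterizing the third class and finding a new kind of continuum in it. The characterization is that \emph{$X$ has proper dense meager composants if and only if every ample subcontinuum of $X$ has interior}. It holds in all dimensions, and it gives a positive answer to the first half of Question \ref{q1}, with an indecomposable subcontinuum that has interior. Homogeneity is needed here, since the example in \cite[Section 5]{mou} is hereditarily decomposable and has proper dense meager composants. The second half of Question \ref{q1}, and Questions \ref{q2} and \ref{q3}, have negative answers.

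The curve that answers Question \ref{q1} also bears on the classification of homogeneous continua. It is aposyndetic, yet it does not contain two disjoint continua with interior. The product of two pseudo-arcs is a two-dimensional continuum with these properties \cite{hag}, and such behavior is what distinguishes Prajs's mutually aposyndetic decomposition \cite{mut} from Jones's aposyndetic decomposition \cite{jon}. Our example shows that the two decompositions can differ already for curves. We know of no earlier aposyndetic homogeneous curve that is not mutually aposyndetic.

\subsection*{Outline of the paper}
The positive results are in Sections 3--5. The examples in Sections 6 and 7 depend only on Proposition \ref{basic} and can be read separately.
\begin{itemize}
\item In Section 3 we define bottlenecks and treat homogeneous continua that have none.
\item In Section 4 we show that a bottleneck forces the meager composants to be closed.
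\item In Section 5 we prove the characterization (Theorem \ref{char}) and answer Question \ref{q3}.
\item In Section 6 we construct the aposyndetic curve (Theorem \ref{ex1}).
\item In Section 7 we use that curve to answer Question \ref{q2} (Theorem \ref{ex2}).
\end{itemize}

\section{Definitions and basic notions}

A continuum is \textbf{homogeneous} if its homeomorphism group acts transitively. Homogeneous continua are assumed to be non-degenerate. A \textbf{curve} is a one-dimensional continuum. A set \textbf{has interior} if its interior in the ambient continuum is non-empty.

A continuum is \textbf{indecomposable} if it is not the union of two proper subcontinua, or equivalently, if no proper subcontinuum has interior. The meager composants of a non-degenerate indecomposable continuum are its \textbf{composants}. They are dense \cite[Chapter XI]{nad}, and there are $2^{\aleph_0}$ of them \cite{maz}.

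The next two notions are due to Prajs and Whittington \cite{pra}. A subcontinuum $A$ of $X$ is \textbf{ample} if each neighborhood of $A$ contains a continuum with $A$ in its interior. It is \textbf{filament} if its component in some neighborhood is nowhere dense. The \textbf{filament composant} of $x$ is the union of the filament continua through $x$. By compactness, the intersection of a chain of ample continua is ample.

A continuum is \textbf{aposyndetic} if, for any distinct points $x$ and $y$, some continuum neighborhood of $x$ omits $y$. It is \textbf{mutually aposyndetic} if distinct points have disjoint continuum neighborhoods, and \textbf{semi-indecomposable} if any two subcontinua with interior intersect. It is \textbf{colocally connected} if each point has arbitrarily small open neighborhoods with connected complements. Colocally connected continua are aposyndetic.

Let $\T=\R/\Z$. A map into $\T$ is \textbf{inessential} if it lifts to a real-valued map, and \textbf{essential} otherwise. If two maps into $\T$ are everywhere less than $1/2$ apart and one is essential, then so is the other. We use the cut wire and boundary bumping theorems \cite[Chapter V]{nad} freely.

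An \textbf{$\varepsilon$-homeomorphism} is a self-homeomorphism that moves every point by less than $\varepsilon$. Our main tool is \textbf{Effros's theorem} \cite{eff}: if $X$ is a homogeneous continuum and $\varepsilon>0$, then there is $\delta>0$ such that whenever $d(x,y)<\delta$, some $\varepsilon$-homeomorphism takes $x$ to $y$.

\section{Effros propositions}

We first collect some easy consequences of Effros's theorem. Part (ii) appears in the proof of \cite[Theorem 17]{tree}, and part (iii) is from \cite{pra}.

\begin{up}\label{basic}
Let $M$ be a meager composant of a homogeneous continuum $X$.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item If $M$ is residual in some non-empty open set, then $M=X$.
\item If $\overline M$ has interior, then $\overline M=X$.
\item Every subcontinuum of $X$ with interior is ample.
\end{enumerate}
\end{up}

\begin{proof}
(i) Let $M$ be residual in $W$. If $h$ is a homeomorphism close to the identity, then $hW$ meets $W$. So $hM$ meets $M$, and $hM=M$. By Effros's theorem $M$ contains the $\delta$-neighborhood of itself for some $\delta>0$. Hence $M$ is clopen.

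(ii) If $x\in\overline M$ then $M_x\subset\overline M$. Indeed, a nowhere dense continuum through $x$ can be moved into $M$ by homeomorphisms arbitrarily close to the identity. Now let $W\subset\overline M$ be open and non-empty. For $h$ close to the identity, $hM$ has a point in $W$, so $h\overline M\subset\overline M$. Thus $\overline M$ is clopen.

(iii) If $K$ has interior and $\varepsilon$ is small, then $hK$ meets $K$ for each $\varepsilon$-homeomorphism $h$. The union of these continua is a connected neighborhood of $K$ within $\varepsilon$ of $K$. Take its closure.
\end{proof}

A \textbf{bottleneck} in $X$ is a quadruple $(N,O_0,O_1,U)$ of non-empty open sets such that some continuum in $N$ meets both $O_0$ and $O_1$, and every such continuum contains $U$. For example, the circle has a bottleneck.

\begin{ul}\label{join}
Let $X$ be a homogeneous continuum with no bottleneck. Let $K$ be a continuum in an open set $N$, let $x\in K$, and let $W$ be an open set meeting $K$. Then some nowhere dense continuum in $N$ contains $x$ and meets $W$.
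\end{ul}

\begin{proof}
Take an open set $W'$ meeting $K$ with $\overline{W'}\subset W$, and a base $U_1,U_2,\ldots$ of non-empty open sets. Starting with $N_0=N$ and $K_0=K$, we construct open sets $N_n$ and continua $K_n\subset N_n$ such that
$$x\in K_n,\qquad K_n\cap W'\neq\varnothing,\qquad \overline{N_n}\subset N_{n-1},\qquad U_n\not\subset\overline{N_n}.$$
Given $K_{n-1}$ and $N_{n-1}$, choose $\varepsilon>0$ and non-empty open sets $N^-$, $W^-$, $U^-$ whose $\varepsilon$-neighborhoods lie in $N_{n-1}$, $W'$, $U_n$ respectively, with $K_{n-1}\subset N^-$ and $K_{n-1}\cap W^-\neq\varnothing$. Let $\delta$ be given by Effros's theorem. Since $(N^-,B(x,\delta),W^-,U^-)$ is not a bottleneck, some continuum $C\subset N^-$ meets $B(x,\delta)$ and $W^-$ and omits a point $u\in U^-$. Take an $\varepsilon$-homeomorphism $h$ with $x\in hC$. Put $K_n=hC$, and let $N_n$ be an open neighborhood of $K_n$ with closure in $N_{n-1}\setminus\{hu\}$.

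A subsequence of $(K_n)$ converges in the Hausdorff metric to a continuum which contains $x$ and meets $\overline{W'}$. This continuum lies in the nowhere dense set $\bigcap_{n\geq1}\overline{N_n}\subset N$.
\end{proof}

The next proof follows that of \cite[Proposition 2]{tree}, with Lemma \ref{join} in place of hereditary unicoherence.

\begin{up}\label{nobot}
Let $X$ be a homogeneous continuum with no bottleneck. If $X$ has a nowhere dense ample subcontinuum $A$, then $X$ has only one meager composant.
\end{up}

\begin{proof}
Put $A_0=N_0=X$. For $n\geq 1$ let $N_n$ be the open $1/n$-neighborhood of $A$, and let $A_n\subset N_n$ be a continuum with $A\subset\intr A_n$. Let $x_0\in X$ be arbitrary. Given $x_n\in A_n$, Lemma \ref{join} provides a nowhere dense continuum $L_n\subset N_n$ containing $x_n$ and a point $x_{n+1}\in\intr A_{n+1}$. The set $A\cup\bigcup_n L_n$ is closed and connected, and it is nowhere dense by Baire's theorem. So $A\subset M_{x_0}$ for every $x_0$.
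\end{proof}

\section{Bottlenecks}

\emph{Throughout this section $X$ is a homogeneous continuum which has more than one meager composant, and $(N,O_0,O_1,U)$ is a bottleneck in $X$.} We will arrange the points of $U$ into linearly ordered levels, in the spirit of Kuratowski's layers of an irreducible continuum \cite[\S48]{kur}. We will then show that a typical level lies in a closed meager composant.

Fix a continuum $K\subset N$ that is irreducible between points $a\in O_0$ and $b\in O_1$. Then $U\subset K$. After shrinking $U$ we may assume that $a,b\notin\overline U$. For $q\in U$ define
\begin{align*}
\lambda(q)&=\bigcup\big\{C\subset N\setminus\{q\}:C\text{ is a continuum meeting }O_0\big\},\\
\rho(q)&=\bigcup\big\{C\subset N\setminus\{q\}:C\text{ is a continuum meeting }O_1\big\}.
\end{align*}
These sets are open by Effros's theorem, and disjoint by the definition of a bottleneck. A continuum in $N\setminus\{q\}$ that meets one of them is contained in it. Hence a continuum in $N$ that meets both must contain $q$.

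\begin{ul}\label{order}
For $p,q\in U$ the following are equivalent:
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item $p\in\lambda(q)$;
\item $q\in\rho(p)$;
\item $K=C\cup D$ for some continua $C$ and $D$ with $a\in C$, $q\notin C$, $b\in D$ and $p\notin D$.
\end{enumerate}
\end{ul}

\begin{proof}
In (c) we have $p\in C\subset\lambda(q)$ and $q\in D\subset\rho(p)$, so (c) implies (a) and (b).

Assume (a). Let $B$ be an open neighborhood of $p$ with $\overline B\subset U\cap\lambda(q)$, and let $D$ be the component of $b$ in $K\setminus B$. By boundary bumping $D$ contains a point $z\in\overline B$. So $D$ meets both $\lambda(q)$ and $\rho(q)$, and therefore $q\in D$. Since $p\notin D$, we obtain (b). Symmetrically, (b) implies (a), and does so by way of a subcontinuum of $K$ that contains $a$ and $p$ and omits $q$.

Apply these two implications to $z\in U\cap\lambda(q)$ in place of $p$. They give a subcontinuum $C$ of $K$ that contains $a$ and $z$ and omits $q$. By irreducibility $K=C\cup D$, which proves (c).
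\end{proof}

Write $p<q$ when these conditions hold. The relation is asymmetric because $\lambda(q)\cap\rho(q)=\varnothing$. By (c) it is open in $U\times U$, and
\begin{equation}\label{cover}
p<q\quad\Longrightarrow\quad K\subset\lambda(q)\cup\rho(p).
\end{equation}
In particular, if $p<q$ then each $r\in U$ satisfies $r<q$ or $p<r$. So the negation of $<$ is a total preorder whose upper and lower sets are closed. Debreu \cite{deb} proved that every such preorder on a second countable space is represented by a continuous real function. Thus there is a continuous $\psi:U\to\R$ such that $p<q$ if and only if $\psi(p)<\psi(q)$. We call $[q]=\psi^{-1}\{\psi(q)\}$ the \textbf{level} of $q$.

If $B$ is a small ball around $q$, then the components of $a$ and $b$ in $K\setminus B$ both meet $\overline B$. Therefore
\begin{equation}\label{both}
\text{every neighborhood of $q$ contains points $p$ and $r$ with $p<q<r$.}
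\end{equation}
In particular each level is nowhere dense. We also have
\begin{equation}\label{union}
\lambda(q)=\bigcup_{p<q}\lambda(p)\qquad\text{and}\qquad\rho(q)=\bigcup_{q<r}\rho(r).
\end{equation}
Indeed, if $p<q$ then a continuum in $\lambda(p)$ omits $q\in\rho(p)$. Conversely, a continuum that omits $q$ also omits some $p<q$, by \eqref{both}. Now put
$$K_q=K\setminus\big(\lambda(q)\cup\rho(q)\big).$$
Then $K_q\cap U=[q]$. By \eqref{union} the set $K_q$ depends only on the level of $q$, and by \eqref{cover} different levels give disjoint sets.

\begin{ul}\label{layer}
Each $K_q$ is a continuum. Every continuum in $N$ that meets both $K_q$ and $K\setminus K_q$ has interior.
\end{ul}

\begin{proof}
For large $n$ let $C_n$ and $D_n$ be the components of $a$ and $b$ in $K\setminus B(q,1/n)$. In a continuum irreducible between $a$ and $b$, the complement of the union of a subcontinuum through $a$ and a subcontinuum through $b$ is connected \cite[\S48, II]{kur}. So the closures of the sets $K\setminus(C_n\cup D_n)$ decrease to a continuum $K'\supset K_q$.

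Let $x\in K\cap\lambda(q)$. Then $x\in\lambda(p)$ for some $p<q$. Take $C$ and $D$ as in Lemma \ref{order}(c). Since $D\subset\rho(p)$, the set $K\setminus D$ is a neighborhood of $x$ in $K$. It lies in $C$, and $C\subset C_n$ for large $n$. So $x\notin K'$. Likewise $K'$ misses $\rho(q)$, and hence $K'=K_q$.

Now let $L\subset N$ be a continuum that meets $K_q$ and $K\setminus K_q$. By symmetry and \eqref{union} we may assume that $L$ meets $\lambda(p)$ for some $p<q$. If $p<r<q$, then $\lambda(p)\subset\lambda(r)$ and $K_q\subset\rho(r)$, so $r\in L$. These points $r$ form a non-empty open set.
\end{proof}

Call $q$, and its level, \textbf{thin} if $K_q$ is nowhere dense. By disjointness, all but countably many levels are thin. So the thin points are residual in $U$.

Call a homeomorphism $h$ of $X$ \textbf{small} if both $h$ and $h^{-1}$ map $K$ into $N$, $a$ into $O_0$, and $b$ into $O_1$. Every homeomorphism close enough to the identity is small. From Lemma \ref{order}(c) we get:
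\begin{equation}\label{inv}
\text{if $h$ is small and $p,q,hp,hq\in U$, then $p<q\iff hp<hq$.}
\end{equation}

\begin{ul}\label{open}
The map $\psi$ is open.
\end{ul}

\begin{proof}
Let $E\subset U$ be a compact neighborhood of $q$. We claim that every point of $\psi(E)$ close enough to $\psi(q)$ belongs to $\psi(\intr E)$. To see this, let $r_n\in E$ and $\psi(r_n)\to\psi(q)$. Passing to a subsequence, assume that $r_n\to r\in[q]$. There are homeomorphisms $h_n$ converging to the identity with $h_nr=r_n$. For large $n$ we have $h_nq\in\intr E$, and $\psi(h_nq)=\psi(r_n)$ by \eqref{inv}. The claim follows.

Suppose that $t>\psi(q)$ is close to $\psi(q)$ and $t\notin\psi(E)$. By the claim, the largest value of $\psi|E$ below $t$ is attained in $\intr E$. This contradicts \eqref{both}. The case $t<\psi(q)$ is similar, so $\psi(E)$ is a neighborhood of $\psi(q)$.
\end{proof}

By Lemma \ref{open} we can fix a non-empty open set $V$ such that $\overline V\subset U$ and $\psi(V)$ is an interval.

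The next lemma is the main step. We truncate a circle-valued map at a level, and use Effros's theorem to push an essential truncation to a higher level. The idea of cutting an essential map along a separator is familiar from work of Mason and Wilson \cite{mas} on completely regular maps.

\begin{ul}\label{key}
Let $B$ be a non-empty open set with $\overline B\subset V$, and let $f:X\to\T$ be a map that vanishes outside $B$. Then $f$ is inessential on every nowhere dense subcontinuum of $X$.
\end{ul}

\begin{proof}
If $L$ is a nowhere dense continuum, then the compact set $\psi(L\cap\overline V)$ is nowhere dense in $\R$. For suppose it contains an open interval $T$. Then $L$ meets $K_q$ for each thin $q\in\psi^{-1}(T)$. So the meager composant containing $L$ is residual in $\psi^{-1}(T)$, contrary to Proposition \ref{basic}(i).

For $s\in\R$ let $f_s$ be the function that equals $f$ on $\{x\in\overline B:\psi(x)>s\}$ and vanishes elsewhere. If $s\notin\psi(L\cap\overline B)$, then $f_s|L$ is continuous and is unchanged when $s$ is varied slightly. Let $S$ be the set of $s$ for which there is a nowhere dense continuum $L$ such that $s\notin\psi(L\cap\overline B)$ and $f_s|L$ is essential.

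Suppose that the lemma fails. Then $S$ contains every number below $\min\psi(\overline B)$, and it contains no number above $\max\psi(\overline B)$. So $\sup S=\psi(q)$ for some $q\in V$. By \eqref{both} and Effros's theorem there is a small homeomorphism $h$ such that
$$hV\subset U,\qquad h^{-1}\overline B\subset V,\qquad q<hq,$$
and $f\circ h$ is everywhere less than $1/2$ from $f$. Let $O\subset V$ be an open neighborhood of $q$ on which $\psi\circ h>\sup S$. By Lemma \ref{open}, the open set $\psi(O)$ contains some $s\in S$. Let $L$ be a continuum witnessing this. After varying $s$ slightly we may assume that $s\notin\psi(L\cap\overline V)$. Write $s=\psi(p)$ with $p\in O$, and put $s'=\psi(hp)$. Then $s'>\sup S$.

By \eqref{inv}, each $x\in L\cap V$ satisfies either $\psi(x)<s$ and $\psi(hx)<s'$, or $\psi(x)>s$ and $\psi(hx)>s'$. If $x\notin V$, then neither $x$ nor $hx$ lies in $\overline B$. Consequently $s'\notin\psi(hL\cap\overline B)$, and for every $x\in L$ the pair $(f_s(x),f_{s'}(hx))$ is either $(0,0)$ or $(f(x),f(hx))$. So $f_{s'}\circ h$ is within $1/2$ of $f_s$ on $L$, and $f_{s'}$ is essential on $hL$. Thus $s'\in S$, a contradiction.
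\end{proof}

\begin{ul}\label{germ}
Let $q\in V$. If a nowhere dense continuum $L$ contains a neighborhood of $q$ in $[q]$, then $L$ contains $[q]\cap V$.
\end{ul}

\begin{proof}
Suppose that $p\in([q]\cap V)\setminus L$. Let $O'\subset V$ be an open neighborhood of $q$ with $O'\cap[q]\subset L$. By Effros's theorem there are open neighborhoods $O\subset V$ of $q$ and $B'\subset V$ of $p$ with this property: for each $r\in O$ some small homeomorphism $h$ satisfies $hq=r$, $h^{-1}O\subset O'$ and $hL\cap B'=\varnothing$. Put $L_r=hL$. By \eqref{inv} we have $O\cap[r]\subset L_r$, and in particular $O$ misses $B'$. Using Lemma \ref{open}, shrink $O$ so that $T=\psi(O)$ is an open interval. Then choose an open neighborhood $B$ of $p$ with $\overline B\subset B'$ and $\psi(\overline B)\subset T$.

No continuum in $K\setminus B$ joins $a$ to $b$. So $K\setminus B$ is the union of disjoint closed sets $P\ni a$ and $Q\ni b$. Let $F:K\to[0,1]$ be a map equal to $0$ on $P$ and $1$ on $Q$. Define $f:X\to\T$ to be $F$ mod $1$ on $K$ and $0$ elsewhere. It vanishes outside $B$, and it is continuous because $\overline B\subset K$.

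Let $r\in O$ be thin. By Lemma \ref{key}, $f$ has a real lift $F'$ on the nowhere dense continuum $K_r\cup L_r$. Now $F'$ is constant on $L_r$, and $F'-F$ is constant on $K_r$. Hence $F$ is constant on $O\cap[r]\subset K_r\cap L_r$.

The sets $O\cap P$ and $O\cap Q$ are open in $X$, so their images under $\psi$ are open sets covering $T$. We have just seen that no thin level meets both. The intersection of the two images is thus countable and open, and therefore empty. To contradict the connectedness of $T$, it remains to show that both images are non-empty. Choose $r,r'\in O$ with $\psi(r)<\psi(r')<\min\psi(\overline B)$. By Lemma \ref{order}, some subcontinuum of $K\cap\lambda(r')$ contains $a$ and $r$. It misses $B\subset\rho(r')$, so $r\in P$. Symmetrically, $O$ meets $Q$.
\end{proof}

\begin{ut}\label{bot}
If a homogeneous continuum has a bottleneck and more than one meager composant, then its meager composants are nowhere dense continua.
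\end{ut}

\begin{proof}
For $q\in V$ let $J(q)$ be the intersection of all nowhere dense continua that contain $[q]\cap V$ (or $X$ if there are none). It depends only on the level of $q$, and $q\in J(q)\subset K_q$ if $q$ is thin. By Lemma \ref{germ}, $J(q)$ is also the intersection of all nowhere dense continua that contain a neighborhood of $q$ in $[q]$. So \eqref{inv} gives
$$hJ(q)=J(hq)\quad\text{whenever $h$ is small and }q,hq\in V.$$
Fix a thin point $q\in V$. By homogeneity it suffices to show that $K_q$ is a meager composant.

First we show that $J(q)=K_q$. Let $x\in J(q)$, and let $y\in K_q$ be close to $x$. There is a small $h$ with $hx=y$ and $hq\in V$. The nowhere dense continuum $hK_q\subset N$ contains $y\in K_q$ and $hq\in K$. By Lemma \ref{layer}, $hq\in K_q$. Hence $y\in J(hq)=J(q)$. So $J(q)$ is clopen in the continuum $K_q$.

Next we show that $K$ is a neighborhood of $K_q$. Choose $\varepsilon>0$ so that every $\varepsilon$-homeomorphism $h$ is small and has $hq\in V$. If $hq$ is thin, then $hK_q=J(hq)\subset K$. The thin points are dense in $V$, so by Effros's theorem every $\varepsilon$-homeomorphism is a uniform limit of $\varepsilon$-homeomorphisms that take $q$ to a thin point. Therefore $hK_q\subset K$ for all $\varepsilon$-homeomorphisms $h$. By Effros's theorem again, $K_q\subset\intr K$.

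Finally, suppose that a nowhere dense continuum $L$ meets $K_q$ and is not contained in it. By boundary bumping in $K_q\cup L$, there is a nowhere dense continuum $L'$ with $K_q\subsetneq L'\subset K$. This contradicts Lemma \ref{layer}.
\end{proof}

\section{Dense meager composants}

\begin{ut}[Characterization]\label{char}
A homogeneous continuum $X$ has proper dense meager composants if and only if every ample subcontinuum of $X$ has interior. In that case $X$ contains an indecomposable continuum with interior, and the meager composants of $X$ are its filament composants.
\end{ut}

\begin{proof}
$(\Rightarrow)$: By Theorem \ref{bot}, $X$ has no bottleneck. By Proposition \ref{nobot}, no ample subcontinuum of $X$ is nowhere dense.

$(\Leftarrow)$: By Zorn's lemma there is a minimal ample subcontinuum $I$, and $I$ has interior. If $I$ is the union of two subcontinua, then one of them has interior. It is ample by Proposition \ref{basic}(iii), so it equals $I$. Thus $I$ is indecomposable. A meager composant that meets $I$ contains a composant of $I$, so it is dense in $X$ by Proposition \ref{basic}(ii).

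Let $L$ be a nowhere dense continuum. If the component of $L$ in each of its closed neighborhoods had interior, then $L$ would be the intersection of a decreasing sequence of ample continua, and hence ample. So $L$ is filament. Filament continua are always nowhere dense, so the two kinds of composants agree. Moreover, the neighborhood that shows $L$ to be filament can be taken to be a finite union of closures of members of a fixed countable base. Each $M_x$ is therefore covered by countably many nowhere dense sets, namely components of $x$ in such unions. Hence $M_x\neq X$.
\end{proof}

Following \cite{mou,sing}, a meager composant $M$ is \textbf{singular} if there is a point $y\in X$ such that every connected subset of $M$ with $y$ in its closure is dense in $M$. We can now answer Question \ref{q3}.

\begin{uc}\label{singular}
A homogeneous continuum with a singular dense meager composant is indecomposable.
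\end{uc}

\begin{proof}
Let $M$ and $y$ be as in the definition, with $M$ dense in $X$. Then $y\notin M$, since $\{y\}$ is not dense. By Theorem \ref{char} and homogeneity, $y$ lies in an indecomposable continuum $I$ with interior. The dense set $M$ meets $I$, so it contains a composant of $I$. This composant is connected and its closure is $I$. Hence $M\subset I$ and $X=I$.
\end{proof}

Questions \ref{q1} and \ref{q2} have positive answers for continua with no essential maps to the circle, by Theorem \ref{char} and the following observation.

\begin{up}\label{acyclic}
Let $X$ be a homogeneous continuum such that every map $X\to\T$ is inessential. If $X$ contains an indecomposable continuum $I$ with interior, then $X$ is indecomposable.
\end{up}

\begin{proof}
Suppose that $A$ is a proper subcontinuum of $X$ with interior. By homogeneity we may assume that a boundary point of $\intr A$ lies in $\intr I$. Then there are non-empty open subsets $O$ and $B$ of $X$ with $O\subset I\cap A$ and $B\subset I\setminus A$. The components of $I\setminus B$ are nowhere dense, so $I\setminus B$ is the union of disjoint closed sets $P$ and $Q$ that both meet $O$. Let $F:I\to[0,1]$ equal $0$ on $P$ and $1$ on $Q$, and extend $F$ mod $1$ by zero to a map $X\to\T$. A real lift of this map is constant on $A$, and differs from $F$ by a constant on $I$. So $F$ is constant on $O$, a contradiction.
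\end{proof}

\section{An aposyndetic example}

Inverse limits of covering spaces of the Menger curve have been a source of homogeneous curves since Case's example \cite{case}; see also Rogers \cite{rog} and Prajs \cite{arc}. We take a limit of covers whose degrees are powers of $3$, and then pass to a double cover. The limit is indecomposable because a proper subcontinuum of the Menger curve misses some small loop. In the double cover each small loop has a second copy, and this restores aposyndesis.

Let $G_0$ be the Menger curve. By Anderson \cite{and}, $G_0$ is homogeneous, and each connected finite cover of $G_0$ is again a Menger curve. In a Menger curve no point separates a connected open set, each non-empty open set contains a simple closed curve, and any two points lie on a simple closed curve. Recall also that a map from a closed subset of a curve to $\T$ extends over the curve.

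A \textbf{$3$-cover} is a connected regular covering whose deck group is a finite $3$-group. Each $3$-cover of $G_0$ is given by finitely many constant transition functions on a finite open cover drawn from a countable base. So there are only countably many, up to isomorphism. A component of the fiber product of two $3$-covers is a $3$-cover that dominates both. Hence there is a sequence of coverings
$$G_0\longleftarrow G_1\longleftarrow G_2\longleftarrow\cdots$$
such that each $G_n\to G_0$ is a $3$-cover, and every $3$-cover of $G_0$ is dominated by some $G_n$. Let $Z$ be the inverse limit. It is a curve, and the projections $\pi_n:Z\to G_n$ are open surjections.

\begin{ul}\label{univ}
Let $E\to G_n$ be a $3$-cover, let $z\in Z$, and let $e\in E$ lie over $\pi_n(z)$. Then $\pi_n$ has a unique lift $Z\to E$ taking $z$ to $e$, and this lift is onto.
\end{ul}

\begin{proof}
Regard $E$ as a cover of $G_0$. The corresponding subgroup of the fundamental group of $G_0$ has finitely many conjugates. Each is a normal subgroup, of $3$-power index, of the subgroup corresponding to $G_n$. So their intersection has $3$-power index. It is normal, and it corresponds to a component of a fiber product of copies of $E$ over $G_0$. This component is a $3$-cover of $G_0$ that dominates $E$. Hence for some $m\geq n$ there is a covering map $G_m\to E$ over $G_0$, and by regularity we can choose it to take $\pi_m(z)$ to $e$. Lifts of a map with connected domain are determined by their value at one point. So $G_m\to E$ is a map over $G_n$, and its composition with $\pi_m$ is the unique lift.
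\end{proof}

\begin{ul}\label{Z}
$Z$ is homogeneous and indecomposable.
\end{ul}

\begin{proof}
Let $z,z'\in Z$, and take a homeomorphism $h$ of $G_0$ with $h\pi_0(z)=\pi_0(z')$. The covering $G_n\to G_0$ followed by $h^{-1}$ is a $3$-cover. By Lemma \ref{univ}, $h\pi_0$ has a unique lift $Z\to G_n$ taking $z$ to $\pi_n(z')$. These lifts are compatible, and they define a map $g:Z\to Z$ that covers $h$ and takes $z$ to $z'$. In the same way some map covers $h^{-1}$ and takes $z'$ to $z$. It is inverse to $g$, by uniqueness of lifts.

Suppose that $K$ is a proper subcontinuum of $Z$ with interior. For large $n$ we have $\pi_n(K)\neq G_n$, and $K$ contains a fiber of $\pi_n$. Take a simple closed curve $S\subset G_n\setminus\pi_n(K)$, and a map $g:G_n\to\T$ that vanishes on $\pi_n(K)$ and is a homeomorphism on $S$. Then $E=\{(x,t)\in G_n\times\T:g(x)=3t\}$ is a $3$-cover of $G_n$, and it splits into three sheets over $\pi_n(K)$. A lift $Z\to E$ of $\pi_n$ sends $K$ into one sheet. But this lift is onto, so it sends each fiber of $\pi_n$ onto a fiber of $E$. This is a contradiction.
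\end{proof}

Below, $H^1$ denotes \v{C}ech cohomology with coefficients in $\Z/3\Z$. It classifies principal $\Z/3\Z$-bundles. The next lemma is a version of Burnside's basis theorem for $3$-groups.

\begin{ul}\label{frat}
Let $C$ be a continuum and $g:C\to G_n$ a map. If $g^*:H^1(G_n)\to H^1(C)$ is injective, then $\{(c,z)\in C\times Z:g(c)=\pi_n(z)\}$ is connected.
\end{ul}

\begin{proof}
It suffices to show that the pullback to $C$ of each $G_m\to G_n$ is connected. The deck group $\Gamma$ of $G_m\to G_n$ permutes the components of the pullback transitively. If there is more than one component, then the stabilizer of a component is a proper subgroup of the $3$-group $\Gamma$. So it lies in a normal subgroup $\Gamma'$ of index $3$. Then $G_m/\Gamma'\to G_n$ is a non-trivial principal $\Z/3\Z$-bundle whose pullback to $C$ has three components and is therefore trivial. This contradicts the injectivity of $g^*$.
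\end{proof}

We also need the following standard construction (cf.\ \cite{case,rog}). Let $\xi:\Sigma\to\T$ be either the doubling map of the circle or the projection of the dyadic solenoid onto its first coordinate. In both cases there is a continuous homomorphism $\iota:\R\to\Sigma$ with $\xi\iota(t)=t$ mod $1$.

\begin{ul}\label{pull}
If $X$ is a homogeneous continuum and $\theta:X\to\T$ is a map, then the space $\{(x,s)\in X\times\Sigma:\theta(x)=\xi(s)\}$ is homogeneous.
\end{ul}

\begin{proof}
If $h$ is a homeomorphism of $X$ close to the identity, then $\theta h-\theta$ has a real lift $c$. So $(x,s)\mapsto(hx,s+\iota c(x))$ is a homeomorphism covering $h$. Such $h$ generate a group which is transitive on $X$, by Effros's theorem and connectedness. Translations by $\ker\xi$ are transitive on each fiber.
\end{proof}

Fix a map $\varphi:G_0\to\T$ that is a homeomorphism on some simple closed curve. Then $G_0'=\{(x,t)\in G_0\times\T:\varphi(x)=2t\}$ is a connected double cover of $G_0$. Let $G_n'$ be the fiber product of $G_0'$ and $G_n$ over $G_0$. It is connected, as is any fiber product of two connected covers of coprime degrees. Define
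$$Y=\varprojlim G_n'=\big\{(z,t)\in Z\times\T:\varphi\pi_0(z)=2t\big\}.$$
Let $\pi_n':Y\to G_n'$ be the projections and $\eta:Y\to Z$ the double covering. By Lemmas \ref{Z} and \ref{pull}, $Y$ is a homogeneous curve.

\begin{ut}[An aposyndetic semi-indecomposable curve]\label{ex1}
The homogeneous curve $Y$ is colocally connected, hence aposyndetic and decomposable. Any two subcontinua of $Y$ with interior intersect. Moreover, $Y$ has $2^{\aleph_0}$ meager composants, each of which is dense.
\end{ut}

\begin{proof}
Let $y\in Y$. Write $\sigma$ for the deck involution of $G_n'\to G_n$. Every neighborhood of $y$ contains a set $(\pi_n')^{-1}(O)$, where $O$ is a connected open neighborhood of $x=\pi_n'(y)$ and $O\cap\sigma O=\varnothing$. Let $V$ be an open neighborhood of $x$ with $\overline V\subset O$. The set $O\setminus\{x\}$ is connected, locally connected and locally compact, so it contains a continuum $D\supset\partial V$. Put
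$$C=(G_n'\setminus V)\cup D\qquad\text{and}\qquad E=\overline V\cup D.$$
By boundary bumping, $C$ and $E$ are continua. They cover $G_n'$, and $C\cap E=D$ is connected. By the Mayer--Vietoris sequence, $H^1(G_n')\to H^1(C)\oplus H^1(E)$ is injective.

Let $u\in H^1(G_n)$, and suppose that its pullback $u'\in H^1(G_n')$ vanishes on $C$. Then $u'$ vanishes on $\sigma E\subset C$. Since $\sigma^*u'=u'$, it also vanishes on $E$. So $u'=0$. A connected cover of degree $3$ stays connected when pulled back to $G_n'$, and therefore $u=0$. Now Lemma \ref{frat} shows that $(\pi_n')^{-1}(C)$ is a continuum. Its complement is an open neighborhood of $y$ inside $(\pi_n')^{-1}(O)$. Thus $Y$ is colocally connected.

A closed set $F\subset Y$ has interior if and only if $\eta(F)$ does, because $\eta$ is open and $\eta^{-1}\eta(F)$ is the union of $F$ and its image under the deck involution. As $Z$ is indecomposable, a subcontinuum of $Y$ has interior if and only if it maps onto $Z$. If two such subcontinua were disjoint, then each would contain exactly one point from every fiber of $\eta$. They would then partition $Y$, which is impossible.

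It also follows that $\eta(M_y)$ lies in the composant of $\eta(y)$. Conversely, if $L$ is a proper subcontinuum of $Z$ through $\eta(y)$, then the component of $y$ in $\eta^{-1}(L)$ is nowhere dense and maps onto $L$. So $\eta(M_y)$ equals that composant, and $Y$ has $2^{\aleph_0}$ meager composants. Finally $\eta(\overline{M_y})=Z$, so $\overline{M_y}$ has interior, and $M_y$ is dense by Proposition \ref{basic}(ii).
\end{proof}

\section{An example with one meager composant}

We now show that an indecomposable subcontinuum with interior is not enough for the conclusion of Question \ref{q2}. The example is a solenoidal cover of $Y$.

By the proof of Theorem \ref{ex1} with $n=0$, there is a proper subcontinuum $C\subset G_0'$ with interior such that $A=(\pi_0')^{-1}(C)$ is a continuum. Let $S\subset G_0'$ be a simple closed curve through a point of $\intr C$ and a point outside $C$. The closure of a component of $S\setminus C$ is an arc with both endpoints in $C$. Parametrize it by $\gamma:[0,1]\to S$. Choose a map $g:G_0'\to\T$ such that $g\gamma(t)=t$ mod $1$, and $g$ vanishes on $C$ and on the rest of $S$.

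Let $\xi:\Sigma\to\T$ be the projection of the dyadic solenoid. Its kernel $\Lambda$ is the group of $2$-adic integers, and we identify $n\in\Z$ with $\iota(n)\in\Lambda$. Define
$$Y^*=\big\{(y,s)\in Y\times\Sigma:g\pi_0'(y)=\xi(s)\big\}.$$
The part of $Y^*$ over $A$ is $A\times\Lambda$, and $(\intr A)\times\Lambda$ is open in $Y^*$.

\begin{ut}\label{ex2}
$Y^*$ is a homogeneous curve that contains an indecomposable continuum with interior and has only one meager composant.
\end{ut}

\begin{proof}
$Y^*$ is homogeneous by Lemma \ref{pull}. It is one-dimensional, being an inverse limit of finite covers of $Y$.

Paths in $G_0$ lift to $Z$, and each path in $Z$ stays in one composant because $Z$ is not locally connected. So every fiber of $\pi_0$ meets every composant. Hence $\gamma$ has lifts $\gamma_0,\gamma_1:[0,1]\to Y$ such that $\eta\gamma_0$ and $\eta\gamma_1$ lie in different composants of $Z$. Their endpoints are in $A$. Consider the compact set
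$$H=(A\times\Lambda)\cup\big\{(\gamma_j(t),\nu+\iota(t)):j\in\{0,1\},\ \nu\in j+2\Lambda,\ t\in[0,1]\big\}\subset Y^*.$$
It projects onto $\Sigma$. The fiber over $\nu\in\Lambda$ is $A\times\{\nu\}$, and all other fibers are single points. So $H$ is a continuum. A non-empty clopen subset of $Y^*$ projects onto $Y$ and hence meets $H$. Therefore $Y^*$ is connected.

Let $I$ be a minimal subcontinuum of $H$ that projects onto $\Sigma$. Since $\Sigma$ is indecomposable, so is $I$. Note that $I$ contains all the arcs in the definition of $H$. Fix $\nu\in j+2\Lambda$. We claim that some continuum in $I\cap(A\times\{\nu\})$ joins $(\gamma_{1-j}(1),\nu)$ to $(\gamma_j(0),\nu)$.

If not, there are disjoint open sets $P\ni\gamma_{1-j}(1)$ and $Q\ni\gamma_j(0)$ in $Y$ such that $I\cap(A\times\{\nu\})\subset(P\cup Q)\times\{\nu\}$. By compactness there is $k\geq1$ such that this inclusion also holds with any element of $\nu+2^k\Lambda$ in place of $\nu$. Let $\tau:\Sigma\to\R/2^{k+1}\Z$ be the continuous homomorphism with $\tau\iota(t)=t$, and put $\omega(y,s)=\tau(s-\nu)$. Let $(y,s)\in I$. If $\omega(y,s)$ equals $0$ or $2^k$, then $y\in P\cup Q$. If it is slightly below one of these values then $y\in P$, and if it is slightly above one of them then $y\in Q$. It follows that
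$$\{0<\omega<2^k\}\ \cup\ \{\omega=0,\ y\in Q\}\ \cup\ \{\omega=2^k,\ y\in P\}$$
defines a non-empty proper clopen subset of $I$. This contradiction proves the claim.

The continuum in the claim projects to a continuum in $Z$ that meets two composants, and so it projects onto $Z$. Thus the double covering $\eta\times\mathrm{id}:Y\times\Lambda\to Z\times\Lambda$ maps the closed set $I\cap(A\times\Lambda)$ onto $Z\times\Lambda$. This set therefore has interior in $Y\times\Lambda$. Its interior lies in $(\intr A)\times\Lambda$, so $I$ has interior in $Y^*$.

It remains to count the meager composants. Start at $(\gamma_0(0),0)$ and lift to $Y^*$ the ray that runs around $S$ forever in the direction of $\gamma$. Let $L$ be the closure of the lifted ray. The continuum $L$ is nowhere dense, since it lies over the nowhere dense set $S$ and the projection $Y^*\to G_0'$ is open. After $n$ turns the ray is in $A\times\{n\}$. The positive integers are dense in $\Lambda$, so $L$ meets each of the nowhere dense continua $A\times\{\nu\}$. Hence one meager composant contains $A\times\Lambda$. By Proposition \ref{basic}(i) it is all of $Y^*$.
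\end{proof}

The curve $Y$ of Theorem \ref{ex1} is decomposable, but it double covers an indecomposable curve. We do not know whether something similar holds for every continuum described by Theorem \ref{char}.

\begin{uq}
Is every homogeneous continuum with proper dense meager composants a finite covering space of an indecomposable homogeneous continuum?
\end{uq}

\end{document}
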